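\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}

\begin{document}
\title{Can a weak string coupling hide pre-big-bang models from gravitational wave experiments?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The relic graviton spectrum of pre-big-bang cosmology can be suppressed by lowering the string coupling $g_s$ at the onset of the high-curvature phase, so existing searches test only a range of $g_s$. We show that this restriction disappears if the Kalb--Ramond axion is light and the knee of the spectrum lies below the detector band. An exact inequality implies that any history of the coupling which suppresses the gravitons enhances the axions, and the axions radiate gravitational waves at second order. In minimal models the total signal has a floor $h_0^2\Omega_{\rm gw}\simeq3.9\times10^{-8}(H_s/M)^{8/3}$, independent of $g_s$, where $H_s$ is the Hubble rate of the string phase and $M$ the reduced Planck mass. For an arbitrary history, monotonic or not, a geometric mean of the spectrum obeys the same bound to within 6\%. Under these assumptions, LIGO--Virgo--KAGRA data require $H_s\lesssim0.28M$ in minimal models, whatever the value of $g_s$.
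\end{abstract}

\section*{Motivations}

In pre-big-bang (PBB) cosmology~\cite{PBB} a dilaton-driven phase is followed by a string phase with Hubble rate $H_s$, and then by the radiation era. In minimal models the coupling grows during the string phase as a power of the scale factor, $g\propto a^\beta$, from $g_s$ to $g_1$. For $\beta<3/2$ the spectrum of gravitational waves (GW's) amplified from the vacuum rises as $f^3$ up to a knee $f_s$, and as $f^{2\beta}$ from there to a cut-off $f_1=z_sf_s\sim10^{10}$~Hz~\cite{BGGV,BMU}.

Ungarelli and Vecchio~\cite{UV} asked whether these models are falsifiable (see also~\cite{AB}). They found that enhanced LIGO could cover about one decade of $g_s$ below $g_1$, and advanced LIGO at least one more. Later forecasts~\cite{MB}, analyses of real data~\cite{data}, and models with an axion curvaton~\cite{curv} have refined the testable region. They rely on the directly amplified gravitons, so a null result can be attributed to a smaller $g_s$. It can also be attributed to a departure from the power law, since the dynamics of the string phase is not known. The available lower bounds do not remove this freedom. The duality estimate of~\cite{BGV} is either proportional to $(g_s/g_1)^2$ or amounts to one graviton per mode. The exact bounds of~\cite{AS} concern integrals over all frequencies, for an evolution between static regions.

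Our aim is a lower bound on the signal in which the coupling does not appear. We use the Kalb--Ramond axion, which belongs to the same effective action as the graviton. Its pump field is proportional to $ag$, while that of the graviton is proportional to $a/g$~\cite{CEW}. In minimal models the two spectra therefore have opposite slopes $\mp2\beta$~\cite{BMUV}. We prove an exact form of this opposition for every function $g(\eta)$, and combine it with a lower bound on the GW's radiated by the axions.

The closest earlier work is by Vernizzi, Melchiorri and Durrer~\cite{VMD}. They showed that PBB axions source a GW background, and that it can exceed the direct one at low frequencies. The mechanism is theirs. What is new here is the inequality between the graviton and axion spectra, and the resulting floor on the sum of the two backgrounds.

\section*{Results}

A weak background is detected by two cross-correlated instruments with signal-to-noise ratio~\cite{AR}
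\begin{equation}
{\rm SNR}^2=T_{\rm obs}\int_0^\infty\frac{\Omega_{\rm gw}^2(f)}{N(f)}\,df,\qquad
N=\Big(\frac{10\pi^2}{3H_0^2}\Big)^2\frac{f^6S_1S_2}{2\gamma^2},
\label{snr}
\end{equation}
where $S_{1,2}$ are the noise spectra and $\gamma$ is the overlap reduction function. We first specify the models, then state the bounds and their consequences, and finally give the proofs.

\paragraph{The models.}
Let $a$ be the string-frame scale factor, $g$ the four-dimensional coupling, $\eta$ the conformal time, and $M=(8\pi G)^{-1/2}$. The string phase occupies $\eta_s<\eta<\eta_1<0$, and $k_s=1/|\eta_s|$, $k_1=1/|\eta_1|$ are the wave numbers corresponding to $f_s$, $f_1$. As in~\cite{BMU},
\[
a=-\frac1{H_s\eta}\quad(\eta_s<\eta<\eta_1),\qquad
a=\frac{k_1^2\tau}{H_s},\quad g=g_1\quad(\eta>\eta_1),
\]
where $\tau=\eta-2\eta_1$ starts at $\tau_1=1/k_1$. For $\eta<\eta_s$, both $a$ and $g$ are proportional to powers of $\eta_0-\eta$, with $\eta_0>\eta_s$ and $a$ increasing. Both are continuous. During the string phase $g$ is an \emph{arbitrary} positive, piecewise $C^1$ function.

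As in~\cite{BMU,UV}, we use the two-derivative linear equations throughout:
\begin{equation}
(\xi^2X_k')'+k^2\xi^2X_k=0,\qquad \xi_h=a\,g_1/g,\qquad \xi_\chi=a\,g/g_1 .
\label{mode}
\end{equation}
Here $X=Mh_\lambda/2$ for each graviton polarization (with $e^\lambda_{ij}e^{\lambda'}_{ij}=\delta_{\lambda\lambda'}$), and $X=\chi$ for the axion. The auxiliary pump field $\xi_0=a$ will serve as a reference. The vacuum mode $\sqrt{2k}\,\xi X_k\to e^{-ik\eta}$ becomes $\alpha e^{-ik\eta}+\tilde\alpha e^{ik\eta}$ after $\eta_1$, with $|\alpha|^2-|\tilde\alpha|^2=1$. For $j=h,\chi,0$ define
\begin{equation}
P_j(k)=4\epsilon\,\min(k/k_1,1)^4\,|\alpha_j(k)|^2,\qquad
\epsilon=\Big(\frac{H_s}{2\pi M}\Big)^2 .
\label{P}
\end{equation}
For frozen modes with $k\ll k_1$, this is the usual dimensionless power spectrum of $X/M$. We make two assumptions.

\begin{itemize}
\item[(H1)] The axion has a constant background value and is treated as massless. The radiation era lasts until the modes of interest are far inside the horizon, so that time integrals can be extended to $\tau=\infty$.
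\item[(H2)] The perturbations do not exceed unity: $P_h,P_\chi\le1$ for all $k$, and at $\tau_1$ the dimensionless spectra of $h_{ij}$, $\tau h_{ij}'$, $\chi/M$ and $\tau\chi'/M$ are at most $1$ for $k\le k_1$. Here $h_{ij}$ includes its second-order part.
\end{itemize}

The first assumption requires the axion mass to be well below the Hubble rate at re-entry, which is about 1~GeV for $f=25$~Hz. The second expresses the consistency of the homogeneous background. Every amplitude is computed at tree level. We write $\Omega_*$ for the factor that converts an energy fraction in the early radiation era into a present one; with Standard Model degrees of freedom, $h_0^2\Omega_*\simeq1.6\times10^{-5}$.

\paragraph{The bounds.}
Consider triangles with sides $1,u,v$, and let $\theta$ be the angle opposite to the unit side. Denote by $\E$ the average with the probability measure $\frac98\sin^4\theta\,du\,dv$ on $|u-v|<1<u+v$. Put
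\begin{equation}
Q(k)=\tfrac13P_h(k)+c\,\E\big[P_\chi(uk)P_\chi(vk)\big],\qquad c=\frac{\pi^2}{216}.
\label{Q}
\end{equation}

\begin{proposition}
Under {\rm(H1)} and {\rm(H2)} there is an absolute constant $C$ such that, for $k\le k_1$,
\begin{equation}
(\Omega_{\rm gw}/\Omega_*)^{1/2}\ \ge\ Q^{1/2}-C\,k/k_1 .
\label{prop}
\end{equation}
This holds whatever the cubic interactions before $\eta_1$.
\end{proposition}

For ground-based detectors $k/k_1\sim10^{-8}$, so the problem is to bound $Q$. For any $\kappa>0$ introduce the average
\[
\av{F}{\kappa}=\int_0^\infty w_\kappa F\,dk,\qquad
w_\kappa(k)=\frac2\pi\frac{\kappa}{k^2+\kappa^2}.
\]
In the variable $\ln k$ this weight is centred on $\ln\kappa$ and has exponential tails.

\begin{theorem}
For every history $g(\eta)$ and every $\kappa>0$,
\begin{equation}
\av{\ln P_h}{\kappa}+\av{\ln P_\chi}{\kappa}\ \ge\ 2\av{\ln P_0}{\kappa}
\ \ge\ 2\ln\epsilon-\frac{4k_s}{\kappa}-\frac{16\kappa}{\pi k_1}.
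\label{product}
\end{equation}
\end{theorem}

The floor is expressed through
\[
Q_{\min}=(\pi^2/288)^{1/3}\,\epsilon^{4/3}\simeq0.325\,\epsilon^{4/3}.
\]

\begin{theorem}
Let $W_\kappa=\frac13w_\kappa+\frac23\E\,w_{u\kappa}$. For every history $g(\eta)$ with $P_h,P_\chi\le1$, and every $\kappa>0$,
\begin{equation}
\exp\int_0^\infty W_\kappa\ln Q\,dk\ \ge\ Q_\kappa\equiv
Q_{\min}\exp\Big(-\frac1{18}-\frac{4k_s}{\kappa}-\frac{4\kappa}{k_1}\Big).
\label{floor}
\end{equation}
\end{theorem}

\begin{theorem}
In minimal models with a fixed dilaton-driven solution, as $k_s/k\to0$ and $k/k_1\to0$,
\begin{equation}
Q(k)\ \ge\ [1-o(1)]\,Q_{\min}
\label{point}
\end{equation}
uniformly for $0\le\beta\le1$. The rest of the usual range, $1<\beta\le3$, violates {\rm(H2)}. The exponent and the constant in (\ref{point}) are optimal, and (\ref{floor}) is optimal for $k_s\ll\kappa\ll k_1$ up to the factor $e^{-1/18}\simeq0.946$.
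\end{theorem}

Optimality refers to $Q$. The full spectrum contains further positive terms.

\paragraph{Consequences for experiments.}
In minimal models, at every frequency with $f_s\ll f\ll f_1$, Eqs.~(\ref{prop}) and (\ref{point}) give
\begin{equation}
h_0^2\Omega_{\rm gw}(f)\ \gtrsim\ h_0^2\Omega_*Q_{\min}\simeq3.9\times10^{-8}\,(H_s/M)^{8/3}.
\label{number}
\end{equation}
By (\ref{snr}), a detector pair that can see a flat spectrum of this height tests the whole strip of the $(z_s,g_s)$ plane in which $f_s$ is well below its band. Every consistent model in the strip is detectable. For ground-based instruments the strip is $z_s\gtrsim10^{10}$.

A weaker floor follows from known results: the slopes of~\cite{BMUV} give $P_hP_\chi\simeq\epsilon^2$, and $P_\chi\le1$ then gives $\Omega_{\rm gw}\gtrsim\Omega_*\epsilon^2/3$. Limits on dark radiation would raise its coefficient but not change its exponent. Equation~(\ref{number}) is larger by a factor of about $\epsilon^{-2/3}$. The table compares the values of $h_0^2\Omega_{\rm gw}$.

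\begin{center}
\begin{tabular}{cccc}
\hline
$H_s/M$ & direct signal, $g_s=g_1$ & floor (\ref{number}) & from $P_\chi\le1$ alone\\
\hline
$0.75$ & $7.6\times10^{-8}$ & $1.8\times10^{-8}$ & $1.1\times10^{-9}$\\
$0.1$ & $1.4\times10^{-9}$ & $8.3\times10^{-11}$ & $3.4\times10^{-13}$\\
$0.01$ & $1.4\times10^{-11}$ & $1.8\times10^{-13}$ & $3.4\times10^{-17}$\\
\hline
\end{tabular}
\end{center}

At the minimum $P_\chi\simeq1.5\,\epsilon^{2/3}$, which is $0.09$ in the first row and $0.006$ in the second. The minimum thus lies in the perturbative regime. Loop terms of order $P_hP_\chi$ are small there compared with the term $P_h/3$ that they correct.

The estimator used in flat-spectrum searches is a positively weighted average of $\Omega_{\rm gw}(f)$, so its upper limit applies to (\ref{number}). The O1--O4a limit $\Omega_{\rm gw}\le2.8\times10^{-9}$~\cite{LVK}, with $h_0=0.68$, gives
\[
H_s\lesssim0.28\,M\qquad\text{for every $g_s$, if $f_s\ll20$ Hz.}
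\]
The normalization $H_s=0.15\,G^{-1/2}\simeq0.75M$ of~\cite{BMU}, whose spectrum was used in~\cite{UV}, has a floor about 14 times above that limit. The sensitivity $h_0^2\Omega_{\rm gw}=10^{-11}$ quoted in~\cite{UV} would cover all $g_s$ for $H_s\gtrsim0.045M$.

For an arbitrary history, take a band $[f_a,f_b]$ and let $\kappa$ correspond to $\sqrt{f_af_b}$. The weight $w_\lambda$ has mass at most $2k/\pi\lambda$ below $k$, and at most $2\lambda/\pi k$ above $k$. By the moments (\ref{moments}) below, the mass $\delta$ of $W_\kappa$ outside the band is less than $1.5\sqrt{f_a/f_b}$. Let $\widehat W(f)$ be the normalized restriction of $W_\kappa$ to the band. Since $Q<1$ everywhere, (\ref{floor}) gives $\int\widehat W\ln Q\,df\ge(1-\delta)^{-1}\ln Q_\kappa$. Jensen's inequality in (\ref{snr}), for the spectrum $\Omega_*Q$, then yields
\begin{equation}
{\rm SNR}\ \ge\ T_{\rm obs}^{1/2}\,\Omega_*\,Q_\kappa^{1/(1-\delta)}
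\exp\Big[-\frac12\int_{f_a}^{f_b}\widehat W\ln(\widehat WN)\,df\Big].
\label{snrbound}
\end{equation}
The right-hand side does not depend on $g(\eta)$. By Minkowski's inequality, the error in (\ref{prop}) lowers ${\rm SNR}^{1/2}$ at most by its value for the negligible spectrum $\Omega_*C^2(f/f_1)^2$.

\paragraph{The measure on triangles.}
Let $\theta_u,\theta_v$ be the angles opposite to $u,v$. Then $u=\sin\theta_u/\sin\theta$, $v=\sin\theta_v/\sin\theta$, and
\[
\tfrac98\sin^4\theta\,du\,dv=\tfrac98\sin\theta_u\sin\theta_v\sin^2\theta\,d\theta_u\,d\theta_v .
\]
The marginal densities of $\theta$ and $\theta_u$ on $(0,\pi)$ are
\[
\tfrac9{16}\sin^2\theta\,[\sin\theta+(\pi-\theta)\cos\theta],\qquad
\tfrac38\sin\theta_u(1+\cos\theta_u)^2 .
\]
With $I_n=\int_0^\pi\sin^nx\,dx$, they give
\[
\E\sin^t\theta=\frac9{16}\,\frac{4+t}{3+t}\,I_{3+t},\qquad
\E\sin^t\theta_u=\frac38\,\frac{4+t}{2+t}\,I_{3+t}.
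\]
Setting $t=0$ confirms the normalization. The difference of the logarithmic derivatives at $t=0$ is $\E\ln u=-\frac12+\frac13$. Multiplying the measure by $u$ interchanges $\theta$ and $\theta_u$, and $\E u^{-1}=\frac98\int_0^\pi\sin^3\theta\,(1+\cos\theta)\,d\theta$. Hence
\begin{equation}
\E\,u=1,\qquad \E\,u^{-1}=\tfrac32,\qquad \E\ln u=-\tfrac16,
\label{moments}
\end{equation}
and the same holds for $v$.

\paragraph{Proof of Proposition 1.}
The difficulty is that GW's generated at second order in the string phase interfere with those generated later. We use the standard splitting into two temporal phases~\cite{KT}, and keep the one that the string phase cannot affect.

For a Fourier mode $Y$ in the radiation era, define $A$ and $B$ by
\[
k\tau Y=A\sin k\tau+B\cos k\tau,\qquad (\tau Y)'=A\cos k\tau-B\sin k\tau .
\]
They are constant in the absence of a source. Since
\[
B=(k\tau\cos k\tau-\sin k\tau)\,Y-\tau Y'\sin k\tau ,
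\]
(H2) bounds the dimensionless spectrum of $B$ at $\tau_1$, for both $Y=h_{ij}$ and $Y=\chi/M$:
\begin{equation}
\mathcal P_B^{1/2}(\tau_1)\le\tfrac13(k\tau_1)^3+k\tau_1\le\tfrac43\,k/k_1 .
\label{Bsmall}
\end{equation}
For a linear mode $Y=X/M$ with $k\le k_1$, the definition (\ref{P}) gives $\mathcal P_A+\mathcal P_B=P-Z$. Here $Z=2\epsilon(k/k_1)^4$ is the vacuum value of $\mathcal P_A+\mathcal P_B$. Note that (H2) and $|\alpha|\ge1$ imply $4\epsilon\le1$.

The GW energy density is $M^2\langle h_{ij}'h_{ij}'\rangle/4a^2$ and the total density is $3M^2/a^2\tau^2$. Therefore
\[
\Omega_{\rm gw}/\Omega_*=\tfrac1{24}(\mathcal P_A+\mathcal P_B)-\tfrac13Z ,
\]
where $A,B$ are the late-time coefficients of $h_{ij}$ and the last term subtracts the vacuum energy. The two spectra are proportional to the squared norms of $A|0\rangle$ and $B|0\rangle$. Projecting on orthogonal sectors of the initial Fock space thus gives a lower bound. The one-graviton sector, together with the subtraction, gives $(P_h-2Z)/3\ge0$. We keep in addition only the part of $B|0\rangle$ with two axions of momenta $p,q\le k_1$.

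By (H1) the axion does not mix with the metric at first order. In this sector, for $\tau>\tau_1$,
\[
(\tau h_\lambda)''+k^2\tau h_\lambda=\tau S_\lambda,\qquad
S_\lambda=\frac2{M^2}\int\frac{d^3p}{(2\pi)^{3/2}}\,e^\lambda_{ij}p_ip_j\,\chi_{\bf p}\chi_{\bf q},
\]
with ${\bf q}={\bf k}-{\bf p}$. It follows that $B_\lambda'=-\tau S_\lambda\sin k\tau$. Let $A_p,B_p$ be the coefficients of the mode function $(p^3/2\pi^2)^{1/2}\chi_p/M$, and set
\[
J=\frac4\pi\int_{\tau_1}^\infty\frac{d\tau}\tau\,\sin k\tau\,
(A_p\sin p\tau+B_p\cos p\tau)(A_q\sin q\tau+B_q\cos q\tau).
\]
We have $\sum_\lambda(e^\lambda_{ij}p_ip_j)^2=p_\perp^4/2$, where $p_\perp=pq\sin\theta/k$, and $d^3p=2\pi pq\,dp\,dq/k$. By Wick's theorem, the spectrum of $B(\infty)-B(\tau_1)$ is
\begin{align}
&\frac{k^3}{2\pi^2}\,8\int\frac{d^3p}{(2\pi)^3}\,\frac{p_\perp^4}2\,
\frac{(2\pi^2)^2}{p^3q^3}\Big(\frac{\pi|J|}{4pq}\Big)^2\nonumber\\
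&\qquad=\frac{\pi^2}8\int\sin^4\theta\,|J|^2\,du\,dv=24\,c\,\E|J|^2 ,
\label{wick}
\end{align}
where $p=uk$, $q=vk$, and $J$ is set to zero unless $p,q\le k_1$.

For the sides of a triangle, expanding the product into four sines gives
\[
\int_0^\infty\sin k\tau\,\sin p\tau\,\sin q\tau\,\frac{d\tau}\tau=\frac14(3-1)\frac\pi2=\frac\pi4 .
\]
The interval $(0,\tau_1)$ contributes at most $k/k_1$. The other terms of $J$ contain $B_p$ or $B_q$. They involve the integrals $\int_{\tau_1}^\infty\sin k\tau\cos\omega\tau\,d\tau/\tau$, which are uniformly bounded, and
\[
\Big|\int_{\tau_1}^\infty\sin k\tau\sin\omega\tau\,\frac{d\tau}\tau\Big|
=\frac12\Big|\int_{|k-\omega|\tau_1}^{(k+\omega)\tau_1}\frac{\cos t}t\,dt\Big|
\le\frac12\ln\frac{k+\omega}{|k-\omega|},
\]
with $\omega=|p\pm q|$. From (\ref{Bsmall}) and $|A_p|^2+|B_p|^2=P_\chi-Z$ we have $|B_p|\le4p/3k_1$ and $0\le P_\chi^{1/2}(p)-|A_p|\le2p/k_1$. Hence, for $p,q\le k_1$,
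\[
\Big||J|-\sqrt{P_\chi(p)P_\chi(q)}\Big|\le C'\frac k{k_1}(1+u+v)
\Big(1+\ln\frac{u+v+1}{u+v-1}+\ln\frac{1+|u-v|}{1-|u-v|}\Big)
\]
with $C'$ absolute. Because $\sin\theta\le1/\max(u,v)$, the function of $u,v$ on the right is square integrable for $\E$. For the same reason the omitted region $\max(u,v)>k_1/k$ has measure $O(k^3/k_1^3)$. Thus $(\E|J|^2)^{1/2}$ differs from $(\E[P_\chi P_\chi])^{1/2}$ by $O(k/k_1)$.

By (\ref{Bsmall}) and the triangle inequality, restoring $B(\tau_1)$ changes the square root of (\ref{wick}) by at most $4k/3k_1$. Adding the one-graviton term in quadrature proves (\ref{prop}). \hfill$\square$

\paragraph{Proof of Theorem 1.}
We use two classical tools: the dispersion relation for the Zakharov--Shabat system~\cite{ZS}, and Kac's telegraph process~\cite{Kac}. Together they show that $\av{\ln|\alpha|}{\kappa}$ is a convex functional of $\ln\xi$.

Put $y=\xi'/\xi$, $\psi=\sqrt{2k}\,\xi X_k$ and $\varphi=i\sqrt{2k}\,\xi X_k'/k$. Equation~(\ref{mode}) becomes
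\begin{equation}
\psi'=y\psi-ik\varphi,\qquad \varphi'=-y\varphi-ik\psi .
\label{dirac}
\end{equation}
The combinations $F_\pm=e^{ik\eta}(\psi\pm\varphi)/2$ obey
\begin{equation}
F_+'=yF_-,\qquad F_-'=yF_++2ikF_- ,
\label{F}
\end{equation}
with initial values $(1,0)$, and $\alpha=F_+(+\infty)$.

\emph{Step 1: dispersion relation.} Replace $y$ by zero for $|\eta|>T$, and call the resulting coefficient $\alpha^T$. It is an entire function of $k$, and $|\alpha^T|$ is even on the real axis. For ${\rm Im}\,k\ge0$,
\begin{align*}
(|F_+|^2-|F_-|^2)'&=4\,{\rm Im}\,k\,|F_-|^2\ge0,\\
(|F_+|^2+|F_-|^2)'&\le2|y|\,(|F_+|^2+|F_-|^2).
\end{align*}
So $1\le|\alpha^T|\le\exp\int_{-T}^T|y|\,d\eta$, and $\ln|\alpha^T|$ is a bounded harmonic function in the upper half plane. Poisson's formula gives
\begin{equation}
\av{\ln|\alpha^T|}{\kappa}=\ln|\alpha^T(i\kappa)| .
\label{poisson}
\end{equation}

\emph{Step 2: convexity.} At $k=i\kappa$ the vector $V=\frac12e^{-\kappa\eta}(\psi,\varphi)$ starts at $(\frac12,\frac12)$ and obeys
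\[
V'=\left[\kappa\begin{pmatrix}-1&1\\1&-1\end{pmatrix}
+y\begin{pmatrix}1&0\\0&-1\end{pmatrix}\right]V .
\]
The final sum of its components is $\alpha^T(i\kappa)$. The first matrix generates a stationary random sign $s(\eta)=\pm1$ which flips at rate $\kappa$. Expanding the solution in the off-diagonal entries, the term of order $n$ is the contribution of the paths with $n$ flips. Therefore
\begin{equation}
\alpha^T(i\kappa)=\mathbf E_s\exp\int_{-T}^Ts\,y\,d\eta ,
\label{kac}
\end{equation}
where $\mathbf E_s$ is the average over paths. The law of $s$ does not depend on the pump field, and $y_h+y_\chi=2y_0$. The Cauchy--Schwarz inequality gives
\begin{equation}
\alpha_h^T(i\kappa)\,\alpha_\chi^T(i\kappa)\ge\alpha_0^T(i\kappa)^2 .
\label{CS}
\end{equation}

\emph{Step 3: removal of the cut-off.} At large $|\eta|$ we have $y=O(1/|\eta|)$ and $U\equiv\xi''/\xi=O(1/\eta^2)$. For real $k>0$ take $L=L_0(1+1/k)$, with $L_0$ so large that these estimates apply and $|y|\le k/2$ for $|\eta|>L$. In this step constants may depend on the history, but not on $k$ or $T$.

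On $|\eta|\le L$, the quantity $\ln(|\psi|^2+|\varphi|^2)$ changes by at most $2\int_{-L}^L|y|\le{\rm const}\,[1+\ln^+(1/k)]$. On $L<|\eta|<T$ we have $\psi''+(k^2-U)\psi=0$. There $|\psi|^2+|\psi'|^2/k^2$ is comparable to $|\psi|^2+|\varphi|^2$, and its logarithm changes by at most $\int|U|/k\le{\rm const}$. Hence
\[
0\le\ln|\alpha^T(k)|\le{\rm const}\,[1+\ln^+(1/k)] .
\]
Also $\alpha^T(k)\to\alpha(k)$, because $U$ is integrable at infinity and $y\to0$. Dominated convergence in (\ref{poisson}), together with (\ref{CS}), proves the first inequality in (\ref{product}).

\emph{Step 4: the reference spectrum.} For $y\ge0$ and $k=i\kappa$, iterating (\ref{F}) gives a series in $y$ with positive kernels. So $\alpha_0^T(i\kappa)$ can only decrease if we set $y_0=0$ for $\eta<\eta_s$. Do this, let $T\to\infty$, and normalize $\psi=\varphi=1$ at $\eta_s$. Both functions stay positive. Put
\[
r=k_s/\kappa,\qquad R=k_1/\kappa,\qquad t=\kappa(\eta_1-\eta_s)=1/r-1/R .
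\]
After $\eta_1$ we have $\psi''=\kappa^2\psi$. With a subscript 1 denoting values at $\eta_1$, the coefficient is therefore
\[
\tfrac12e^{-t}(\psi_1+\psi_1'/\kappa)=\tfrac12e^{-t}[(1+R)\psi_1+\varphi_1]\ge\tfrac12Re^{-t}\psi_1 .
\]
In the string phase $y_0=-1/\eta$, so that $\varphi''=\kappa^2\varphi$. This gives $\varphi_1=e^t-r\sinh t$ and $\varphi_1'=\kappa(e^t-r\cosh t)$. If $r\le1$, then
\[
\psi_1=\varphi_1'/\kappa+R\varphi_1\ge Re^t(1-r/2)\ge Re^{t-r}.
\]
If $r\ge1$, then $\psi'\ge y_0\psi$ gives $\psi_1\ge R/r\ge Re^{t-r}$, since $t\le1/r$ and $\ln r\le r-1/r$. In both cases
\[
\av{\ln|\alpha_0|}{\kappa}\ge\ln(R^2/2)-r .
\]
Finally $\av{\ln k}{\kappa}=\ln\kappa$ and $\av{\ln^+(k/k_1)}{\kappa}\le2\kappa/\pi k_1$. Substituting in (\ref{P}) gives $\av{\ln P_0}{\kappa}\ge\ln\epsilon-2r-8\kappa/\pi k_1$. \hfill$\square$

\paragraph{Proof of Theorem 2.}
Write $Q=Q_1+Q_2$ for the two terms in (\ref{Q}), and $\bar w=\E\,w_{u\kappa}$. All logarithms below are integrable, since $4\epsilon\min(k/k_1,1)^4\le P_{h,\chi}\le1$. Jensen's inequality, the symmetry $u\leftrightarrow v$ and a rescaling of $k$ give
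\[
\av{\ln Q_2}{\kappa}\ge\ln c+2\,\E\av{\ln P_\chi}{u\kappa}.
\]
Apply Theorem 1 at the scale $u\kappa$, average over $u$, and use (\ref{moments}):
\begin{equation}
2\int\bar w\ln Q_1\,dk+\int w_\kappa\ln Q_2\,dk\ \ge\
\ln\frac{c\,\epsilon^4}9-\frac{12k_s}\kappa-\frac{32\kappa}{\pi k_1}.
\label{two}
\end{equation}
To pass from $Q_1,Q_2$ to $Q$, let $m=\int\bar w\,(Q_1/Q)\,dk\in(0,1)$. By Jensen's inequality,
\begin{equation}
\int\bar w\ln\frac{Q_1}Q\,dk\le\ln m,\qquad
\int w_\kappa\ln\frac{Q_2}Q\,dk\le\ln(1-m)+D,
\label{fractions}
\end{equation}
where $D=\int w_\kappa\ln(w_\kappa/\bar w)\,dk$. For the second inequality, apply it to the function $\bar wQ_2/w_\kappa Q$. Using concavity of the logarithm twice, and $\av{\ln(k^2+\lambda^2)}{\kappa}=2\ln(\kappa+\lambda)$, we find
\[
D\le\E\int w_\kappa\ln\frac{w_\kappa}{w_{u\kappa}}\,dk
=\E\ln\frac{(1+u)^2}{4u}\le2\ln\frac{1+\E u}2-\E\ln u=\frac16 .
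\]
Since $m^2(1-m)\le4/27$, Eqs.~(\ref{two}) and (\ref{fractions}) give
\[
3\int W_\kappa\ln Q\,dk\ \ge\ \ln\frac{3c\,\epsilon^4}4-\frac16-\frac{12k_s}\kappa-\frac{32\kappa}{\pi k_1}.
\]
This implies (\ref{floor}), because $3c/4=\pi^2/288$ and $32/\pi<12$. \hfill$\square$

\paragraph{Proof of Theorem 3.}
In the string phase $\xi\propto(-\eta)^{-1+b}$, with $b=\beta$ for the graviton and $b=-\beta$ for the axion. At $\eta_s$ the function $y$ jumps by $O(k_s)$. Up to a phase and a mixing of order $k_s/k$, the mode is then $\psi=(\pi k|\eta|/2)^{1/2}H^{(1)}_{3/2-b}(k|\eta|)$.

For $-3\le b\le1$, the small-argument expansion gives $X_k'=o(k_1X_k)$ at $\eta_1$. Matching $X_k$ and $X_k'$ gives $|\alpha|=(k_1/2k)|\psi(\eta_1)|[1+o(1)]$, and so
\begin{equation}
P(k)=\epsilon\,\frac{\Gamma^2(\frac32-b)}{\Gamma^2(\frac32)}\Big(\frac k{2k_1}\Big)^{2b}[1+o(1)],
\label{hankel}
\end{equation}
uniformly in $b$. The slopes agree with~\cite{BMUV}. For $1<\beta\le3$, (\ref{hankel}) gives $P_\chi\to\infty$, which violates (H2). For $0\le\beta\le1$, log-convexity of $\Gamma$ gives $P_hP_\chi\ge[1-o(1)]\epsilon^2$.

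On a compact set $K$ of triangles, $P_\chi(uk)P_\chi(vk)=(uv)^{-2\beta}P_\chi^2(k)[1+o(1)]$. Moreover
\[
\E[1_K(uv)^{-2\beta}]\ge\E[1_K(1-2\beta\ln uv)].
\]
As $K$ exhausts the domain, the right-hand side tends to $1+2\beta/3$, uniformly in $\beta$. Hence $Q\ge[1-o(1)](P_h/3+cP_\chi^2)$. The arithmetic--geometric mean inequality,
\[
\frac{P_h}6+\frac{P_h}6+cP_\chi^2\ \ge\ \Big(\frac{3c}4\Big)^{1/3}(P_hP_\chi)^{2/3},
\]
proves (\ref{point}).

For optimality, fix a small $\epsilon$ and put $x=(6c\epsilon)^{1/3}$. Let $\beta\to0$ with $(\kappa/2k_1)^{2\beta}=x$, and let $\kappa/k_s\to\infty$ so slowly that $(\kappa/k_s)^\beta\to1$. Choose the dilaton-driven solution $a\propto(\eta_0-\eta)^{-1/4}$, for which the axion spectrum is flat below $k_s$~\cite{BMUV}. The matched Hankel solutions then give $P_h,P_\chi=O(\epsilon/x)$ at all $k$, so $P_h,P_\chi\le1$ for small $\epsilon$. At fixed $k/\kappa$, (\ref{hankel}) gives $P_h\to\epsilon x$ and $P_\chi\to\epsilon/x$. By dominated convergence,
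\[
Q\to\epsilon x/3+c\,\epsilon^2/x^2=Q_{\min}.
\]
Since $Q<1$, Fatou's lemma also gives $\limsup\int W_\kappa\ln Q\,dk\le\ln Q_{\min}$. \hfill$\square$

\medskip
For any given accuracy, the proof of (\ref{point}) uses only axions with momenta within a fixed factor of $k$. One can project on these alone in Proposition 1, so (\ref{number}) needs (H2) only in that range. It therefore applies also to the background of~\cite{BMU} with frozen internal dimensions, whose axion spectrum grows at very long wavelengths~\cite{CEW}.

\section*{Conclusions}

If the axion is light and $f_s$ lies below the detector band, the GW background of a PBB model has a floor of order $\Omega_*(H_s/2\pi M)^{8/3}$ that does not depend on the string coupling. In minimal models the floor holds at each frequency, and a null result becomes a limit on $H_s$ for all $g_s$. For arbitrary histories it holds for a geometric mean and gives the SNR bound (\ref{snrbound}). That bound weakens in a narrow band, and we have not evaluated it for actual noise curves. The exclusion by present data is claimed only for minimal models.

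The results assume the two-derivative equations (\ref{mode}), and they give no useful limit for a short string phase, $f_s\gg f$. They do not cover the heavy curvaton of~\cite{curv}, for which Proposition 1 would have to be replaced by its counterpart for the kernel of~\cite{KT}. The first inequality of Theorem 1 is more general than our use of it: its proof applies to any two pump fields with power-law asymptotics, with $\xi_0=(\xi_h\xi_\chi)^{1/2}$. It thus remains available when string corrections renormalize the two pump fields differently.

\begin{thebibliography}{99}
\bibitem{PBB} G.~Veneziano, Phys. Lett. B {\bf 265}, 287 (1991); M.~Gasperini and G.~Veneziano, Astropart. Phys. {\bf 1}, 317 (1993).
\bibitem{BGGV} R.~Brustein, M.~Gasperini, M.~Giovannini and G.~Veneziano, Phys. Lett. B {\bf 361}, 45 (1995).
\bibitem{BMU} A.~Buonanno, M.~Maggiore and C.~Ungarelli, Phys. Rev. D {\bf 55}, 3330 (1997).
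\bibitem{UV} C.~Ungarelli and A.~Vecchio, \emph{Are pre-big-bang models falsifiable by gravitational wave experiments?}, preprint PU-RCG/99/19 (1999).
\bibitem{AB} B.~Allen and R.~Brustein, Phys. Rev. D {\bf 55}, 3260 (1997).
\bibitem{MB} V.~Mandic and A.~Buonanno, Phys. Rev. D {\bf 73}, 063008 (2006).
\bibitem{data} Y.~Jiang et al., arXiv:2302.03846; Q.~Tan et al., arXiv:2412.09461.
\bibitem{curv} M.~Gasperini, JCAP {\bf 12}, 010 (2016); I.~Ben-Dayan et al., arXiv:2406.13521; P.~Conzinu et al., JCAP {\bf 02}, 039 (2025).
\bibitem{BGV} R.~Brustein, M.~Gasperini and G.~Veneziano, hep-th/9803018, Sec.~V.
\bibitem{AS} Y.~A.~Ageeva and M.~A.~Stepanov, arXiv:2612.00124.
\bibitem{CEW} E.~J.~Copeland, R.~Easther and D.~Wands, Phys. Rev. D {\bf 56}, 874 (1997).
\bibitem{BMUV} A.~Buonanno, K.~A.~Meissner, C.~Ungarelli and G.~Veneziano, JHEP {\bf 01}, 004 (1998), Table IV; see also R.~Brustein and M.~Hadad, Phys. Rev. D {\bf 57}, 725 (1998).
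\bibitem{VMD} F.~Vernizzi, A.~Melchiorri and R.~Durrer, astro-ph/0008232, Sec.~V.
\bibitem{AR} B.~Allen and J.~D.~Romano, Phys. Rev. D {\bf 59}, 102001 (1999).
\bibitem{LVK} LIGO Scientific, Virgo and KAGRA Collaborations, arXiv:2508.20721. For an update see arXiv:2608.23477; our bound on $H_s$ scales as the $3/8$ power of the limit used.
\bibitem{KT} J.~R.~Espinosa, D.~Racco and A.~Riotto, JCAP {\bf 09}, 012 (2018); K.~Kohri and T.~Terada, Phys. Rev. D {\bf 97}, 123532 (2018).
\bibitem{ZS} L.~D.~Faddeev and L.~A.~Takhtajan, \emph{Hamiltonian Methods in the Theory of Solitons} (Springer, 1987).
\bibitem{Kac} M.~Kac, Rocky Mountain J. Math. {\bf 4}, 497 (1974); B.~Gaveau, T.~Jacobson, M.~Kac and L.~S.~Schulman, Phys. Rev. Lett. {\bf 53}, 419 (1984).
\end{thebibliography}
\end{document}
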